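\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ex}{{\rm ex}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hb}{\mathcal{B}}
\newcommand{\hg}{\mathcal{G}}

\begin{document}
\title{An asymptotically sharp stability result for $C_{2k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_2(G)$ be the least number of edges whose removal makes a graph $G$ bipartite. Ren, Wang, Wang and Yang found the maximum of $\gamma_2$ over $n$-vertex $C_{2k+1}$-free graphs with about $(n-s)^2/4$ edges when $s<2k$. They conjectured that for larger $s$ it is attained either by attaching cliques to a complete bipartite graph or by blowing up $C_{2k+3}$. In this paper, we disprove their conjecture for every $k\geq3$, and we prove it up to a factor $1+o(1)$ as $k\to\infty$, uniformly in $n$ and at every edge density. For $s/k\to\infty$ the maximum is $(1+o(1))\max\{ks/2,\,s^2/(4k^2)\}$, so cliques give way to blow-ups at $s\sim2k^3$. It follows that an $n$-vertex graph with $\gamma_2(G)=\gamma$ has cycles of all sufficiently large odd lengths between $(1+o(1))n/\sqrt\gamma$ and $(4-o(1))\gamma/n$. Both ends of this interval are best possible.
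\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we speak of a multigraph. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$, and $N(v)$ and $\deg(v)$ for the neighborhood and degree of a vertex. For $S\subseteq V(G)$, the induced subgraph is $G[S]$, and $\vol(S)=\sum_{v\in S}\deg(v)$. The length of a path is its number of edges. Logarithms without a base are natural.

The Tur\'an number $\ex(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. For odd cycles it is attained by the balanced complete bipartite graph $T_2(n)$.

\begin{thm}[\cite{FG}]\label{thm-turan}
If $k\geq2$ and $n\geq4k-2$, then $\ex(n,C_{2k+1})=\lfloor n^2/4\rfloor$.
\end{thm}

The stability problem asks how far from bipartite a $C_{2k+1}$-free graph of given size can be. Let $\gamma_2(G)$ be the least number of monochromatic edges in a $2$-coloring of $V(G)$. For example, $\gamma_2(K_q)=\lfloor(q-1)^2/4\rfloor$. Ren, Wang, Wang and Yang solved the problem very close to the Tur\'an number.

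\begin{thm}[\cite{RWWY}]\label{thm-rwwy}
Let $k\geq2$, $1\leq t\leq2k-2$ and $n\geq252t^2k$. An $n$-vertex $C_{2k+1}$-free graph $G$ with $\gamma_2(G)\geq\gamma_2(K_{t+2})$ has at most $\lfloor(n-t-1)^2/4\rfloor+\binom{t+2}{2}$ edges. The extremal graph consists of $T_2(n-t-1)$ and $K_{t+2}$ with one common vertex.
\end{thm}

Yan and Peng \cite{YP} described the structure of these graphs, and Zou, Li and Peng \cite{ZLP} lowered the bound on $n$ to $100k$. These results all stop at $t=2k-2$, where the clique is $K_{2k}$.

Further from the Tur\'an number another construction appears. A \emph{blow-up} of a graph replaces its vertices by independent sets and its edges by complete bipartite graphs. Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS} proved that blow-ups of $C_5$ are extremal among dense triangle-free graphs. Kor\'andi, Roberts and Scott \cite{KRS} conjectured the same for blow-ups of $C_{2k+3}$ among $C_{2k+1}$-free graphs that miss the Tur\'an number by a small positive multiple of $n^2$. Without any condition on the size, Koml\'os \cite{Ko} proved that $\gamma_2(G)=O(n^2/g^2)$ if $G$ has no odd cycle shorter than $g$, and Erd\H{o}s \cite{Er} asked whether $n^2/g^2$ is the true bound. Fox, Himwich and Mani \cite{FHM} showed that forbidding only $C_{2k+1}$, rather than all odd cycles up to this length, changes the maximum of $\gamma_2$ by $O_k(n^{3/2})$.

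Let $\hb(n,k)$ be the class of $n$-vertex blow-ups of $C_{2k+3}$. Let $\hg(n,k)$ be the class of $n$-vertex graphs in which one block is complete bipartite and every other block is a clique of order at most $2k$. Ren, Wang, Wang and Yang proposed that these two classes together solve the problem.

\begin{conj}[\cite{RWWY}]\label{conj}
Fix $k\geq2$ and a small $\delta>0$, and let $n$ be large. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with $e(G)\geq(\frac14-\delta)n^2$, then some $G^*\in\hb(n,k)\cup\hg(n,k)$ has $e(G^*)\geq e(G)$ and $\gamma_2(G^*)\geq\gamma_2(G)$.
\end{conj}

For real $0\leq s\leq n$, let $\gamma(n,k,s)$ be the maximum of $\gamma_2(G)$ over all $n$-vertex $C_{2k+1}$-free graphs with at least $(n-s)^2/4$ edges. Note that $s=n$ imposes no condition on the size. Write $s=2kj+r$, where $j$ is an integer and $0\leq r<2k$, and define
\[
\varphi_k(s)=jk^2+\frac{r^2}{4},\qquad \Phi_k(s)=\max\left\{\varphi_k(s),\ \frac{s^2}{4k^2}\right\}.
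\]
We prove the following two results.

\begin{thm}\label{thm-main1}
For every $\eps>0$ there are $k_0$ and $K$ with the following property. Let $k\geq k_0$ and $k\leq s\leq n$, and suppose that $s=n$ or $n\geq Kk$. Then
\[
(1-\eps)\Phi_k(s)\leq\gamma(n,k,s)\leq(1+\eps)\Phi_k(s).
\]
The lower bound is witnessed by a graph in $\hb(n,k)\cup\hg(n,k)$.
\end{thm}

\begin{thm}\label{thm-main2}
Conjecture \ref{conj} is false for every $k\geq3$.
\end{thm}

The range $s<k$ is covered by \cite{ZLP}. So the conjecture fails as an exact statement, but for large $k$ it is asymptotically true at every density, even when $k$ grows with $n$. Since $\varphi_k(s)\sim ks/2$ for $s/k\to\infty$, cliques are asymptotically optimal for $s\leq2k^3$ and blow-ups for $s\geq2k^3$. The case $s=n$ has the following consequence.

\begin{cor}\label{cor}
For every $\eps>0$ there is $\ell_0$ such that every $n$-vertex graph $G$ with $\gamma_2(G)=\gamma>0$ contains a cycle of each odd length $\ell\geq\ell_0$ with
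\[
(1+\eps)\frac{n}{\sqrt\gamma}\leq\ell\leq(4-\eps)\frac{\gamma}{n}.
\]
\end{cor}

Balanced blow-ups of odd cycles show that the constant $1$ is optimal, and disjoint unions of equal cliques show that the constant $4$ is optimal.

The proof of Theorem \ref{thm-main1} separates the edges that lie on short odd cycles from the others. We show that the first kind form a graph of average degree at most about $2k$ when its order is polynomial in $k$ (Section 4), and that the second kind cost at most about $s^2/(4k^2)$ (Section 3). A girth argument shows that very few vertices contribute to both costs, which is why the answer is a maximum rather than a sum.

Several ingredients are borrowed. Section 3 uses the hyperplane rounding of Goemans and Williamson \cite{GW}. In Section 4, the passage to an expander is in the spirit of \cite{KS,SS}, the adjustment of lengths by short even cycles is due to Liu and Montgomery \cite{LM}, and the second moment over random paths goes back to Lyons \cite{Ly}. The ball growing in Section 5 is that of Leighton and Rao \cite{LR}. We also need four known theorems.

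\begin{thm}[\cite{BFG}]\label{thm-bfg}
A non-bipartite graph $G$ with $\delta(G)\geq(|G|+2)/3$ has girth at most $4$ and contains cycles of all lengths from its girth to its circumference.
\end{thm}

\begin{thm}[\cite{EG}]\label{thm-eg}
A graph $G$ with $e(G)>(\ell-1)|G|/2$ contains a path of length $\ell$.
\end{thm}

The \emph{lazy walk} on a graph stays put with probability $1/2$ and otherwise moves to a uniformly random neighbor. It is reversible with respect to $\pi(v)=\deg(v)/(2e(H))$, where $H$ is the graph.

\begin{thm}[\cite{SJ}]\label{thm-sj}
Suppose that $\delta(H)\geq1$ and that each partition $(S,S')$ of $V(H)$ is crossed by at least $\theta\min\{\vol(S),\vol(S')\}$ edges. Then the transition matrix $P$ of the lazy walk satisfies $|P^t(x,y)/\pi(y)-1|\leq(1-\theta^2/8)^t/\min_v\pi(v)$ for all $x,y,t$.
\end{thm}

The last one is Szemer\'edi's regularity lemma combined with \L uczak's connected matching argument. In it, $\Gamma$ is the reduced graph.

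\begin{thm}[\cite{Sz,Lu}]\label{thm-reg}
For every $d>0$ there is $M$ such that each sufficiently large graph $G$ has disjoint vertex sets $V_1,\dots,V_t$ of equal size $m$, with $t\leq M$, and a graph $\Gamma$ on $\{1,\dots,t\}$ for which the following hold.
\begin{itemize}
\item[(i)] All but $d|G|^2$ edges of $G$ join $V_i$ to $V_j$ for some $ij\in E(\Gamma)$.
\item[(ii)] If a non-bipartite component of $\Gamma$ has a matching of size $\mu$, then $G$ has cycles of all odd lengths between $M$ and $(2-d)\mu m$.
\end{itemize}
\end{thm}

\section{Some useful facts and inequalities}

We first collect some elementary facts and deal with graphs of order $O(k)$.

\begin{fact}\label{fact-phi}
The function $\varphi_k$ is increasing, $k$-Lipschitz and superadditive. Moreover,
\[
\min\left\{\frac{x^2}{4},k^2\right\}\leq\varphi_k(x),\qquad \frac{kx}{2}-\frac{k^2}{4}\leq\varphi_k(x)\leq\frac{kx}{2},
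\]
and $\varphi_k(x)\geq kx/4$ for $x\geq k$.
\end{fact}

\begin{proof}
We have $\varphi_k(x)=kx/2-r(2k-r)/4$, where $r$ is the remainder of $x$ modulo $2k$. The function $r(2k-r)$ is concave on $[0,2k]$, vanishes at both ends and is symmetric about $k$. Hence its periodic extension is subadditive. The other assertions are immediate.
\end{proof}

\begin{fact}\label{fact-girth}
A multigraph with $N$ vertices has a cycle of length at most $2\log_2N+2$ if it has minimum degree at least $3$ or at least $2N$ edges. Here two parallel edges form a cycle.
\end{fact}

\begin{proof}
In the first case, use breadth-first search. In the second, repeatedly deleting vertices of degree at most $2$ leads to the first case.
\end{proof}

\begin{fact}\label{fact-match}
If a maximum matching of $G$ has $\mu$ edges, then $\gamma_2(G)\leq\mu^2$.
\end{fact}

\begin{proof}
The unmatched vertices form an independent set. Since there is no augmenting path, we can label the matching edges $a_ib_i$ so that each $b_i$ has at most one unmatched neighbor. Color all $a_i$ red and every other vertex blue. At most $2\binom{\mu}{2}+\mu=\mu^2$ edges are monochromatic.
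\end{proof}

\begin{lem}\label{lem-small}
Let $\eps,K>0$ and let $k$ be sufficiently large. Every $C_{2k+1}$-free graph $G$ of order $x\leq Kk$ satisfies $\gamma_2(G)\leq\varphi_k(x)+\eps k^2$.
\end{lem}

\begin{proof}
Since $\gamma_2(G)\leq x^2/4$, we may assume $x>2k$. Apply Theorem \ref{thm-reg} with a small $d$. Color each component of $\Gamma$ optimally and give all of $V_i$ the color of $i$. Bipartite components cost nothing. Consider a non-bipartite component with $c$ vertices and matching number $\mu$. By (ii), $(2-d)\mu m<2k+1$, so $\mu m\leq(1+d)k$. By Facts \ref{fact-match} and \ref{fact-phi}, this component costs at most
\[
m^2\min\{c^2/4,\mu^2\}\leq(1+3d)\varphi_k(cm).
\]
Superadditivity and (i) give $\gamma_2(G)\leq(1+3d)\varphi_k(x)+dx^2$. This is enough if $d$ is small in terms of $\eps$ and $K$.
\end{proof}

\section{Graphs without short odd cycles}

Call a set $Y\subseteq V(G)$ \emph{scattered} if no vertex of $G$ has three neighbors in $Y$.

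\begin{fact}\label{fact-scatter}
Suppose that $G$ has no odd cycle shorter than the integer $g\geq3$. Then every odd cycle $C$ contains a scattered set $Y$ of $g-2$ vertices such that each ball of radius $3$ in $G$ contains at most $14$ vertices of $Y$.
\end{fact}

\begin{proof}
Let $y_0y_1\dots y_\ell$ be a shortest segment of $C$ of odd length whose ends have a common neighbor in $G$. We allow the whole cycle, with $y_\ell=y_0$. By minimality, if $i,j<\ell$ and $y_i,y_j$ have a common neighbor, then $i\equiv j\pmod2$.

Let $h_i$ be the least length of a $y_0$--$y_i$ walk in $G$ whose length has the parity of $i$. Then $h_0=0$ and $|h_{i+1}-h_i|=1$. Also $h_\ell\geq g-2$, since two more steps give an odd closed walk. For each value in $\{0,\dots,g-3\}$ choose one index $i<\ell$ at which $h_i$ takes this value, and let $Y$ consist of the corresponding vertices.

If $y_i,y_j\in Y$ are distinct and have a common neighbor, then $|h_i-h_j|=2$. This cannot hold for all pairs among three vertices, so $Y$ is scattered. Now fix a vertex $c$ and split the vertices $y_i\in Y$ with $\dist(y_i,c)\leq3$ into two classes by the parity of $i+\dist(y_i,c)$. Within a class the values $h_i$ differ by at most $6$, so each class has at most $7$ members.
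\end{proof}

With $T=\emptyset$, the next lemma gives $\gamma_2(G)\leq n^2/(g-18)^2$. The set $T$ will allow us to disregard the dense part of a graph.

\begin{lem}\label{lem-girth}
Suppose that $G$ has no odd cycle shorter than the integer $g$. Let $T\subseteq V(G)$ be covered by $b$ balls of radius $2$, where $g>14b+18$. Then
\[
\gamma_2(G)\leq\frac{|V(G)\setminus T|^2}{(g-14b-18)^2}.
\]
\end{lem}

\begin{proof}
Treating components separately, we may assume that $G$ is connected and not bipartite. Put $L=V(G)\setminus T$ and $h=g-2-14b>16$. Let $U$ be the set of vertices of $L$ with no neighbor in $T$. The vertices outside $U$ are covered by $b$ balls of radius $3$. By Fact \ref{fact-scatter}, each odd cycle $C$ contains a scattered set $Y_C\subseteq U$ of size $h$. Put $w=|L|/h$.

Given a probability distribution $W$ on the odd cycles, let $q(u)$ be the probability that a $W$-random cycle has a vertex within distance $2$ of $u$. Define
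\[
\lambda(u)=\max\left\{0,\ 2-\frac{\deg(u)}{2w\sqrt{q(u)}}\right\}
\]
if $u\in U$ and $q(u)>0$, and $\lambda(u)=0$ otherwise. Write $\lambda(C)=\sum_{u\in V(C)}\lambda(u)$. The function $\lambda$ depends continuously on $W$. Assign to $W$ the set of distributions supported on the odd cycles that minimize $\lambda(C)$. By Kakutani's theorem this correspondence has a fixed point, which we take as $W$. Thus there is a number $R$ such that $\lambda(C)\geq R$ for all odd cycles, with equality on the support of $W$.

\begin{claim}\label{claim-R}
$R\geq h$.
\end{claim}

\begin{proof}
Let $C$ be $W$-random. Put $y(u)=\Pr(u\in Y_C)$ and $p(v)=\Pr(Y_C\cap N(v)\neq\emptyset)$. Since $Y_C$ is scattered, $\sum_{u\in N(v)}y(u)\leq2p(v)$. Also $q(u)\geq p(v)$ for $u\in N(v)$, and $p(v)=0$ for $v\in T$. Summing only over vertices $u$ with $y(u)>0$, we get
\[
R\geq\sum_uy(u)\lambda(u)\geq2h-\frac1{2w}\sum_{v\in L}\ \sum_{u\in N(v)}\frac{y(u)}{\sqrt{q(u)}}\geq2h-\frac1w\sum_{v\in L}\sqrt{p(v)}\geq h.\qedhere
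\]
\end{proof}

Let $\widetilde G$ be the bipartite double cover of $G$. It has vertices $u^+,u^-$ for $u\in V(G)$ and edges $u^+v^-,u^-v^+$ for $uv\in E(G)$. Regard each edge over $uv$ as a segment made of a \emph{half-edge at $u$} of length $\lambda(u)/2$ and a half-edge at $v$ of length $\lambda(v)/2$. Let $\varrho$ be the resulting path pseudometric on the points of $\widetilde G$, and let $x\mapsto\bar x$ be the isometry that exchanges the signs. The projection of a curve from $x$ to $\bar x$ contains an odd cycle, so
\begin{equation}\label{eq-sys}
\varrho(x,\bar x)\geq R\quad\text{for every point }x.
\end{equation}

\begin{claim}\label{claim-map}
For each cycle $C$ in the support of $W$ there is a $(\pi/R)$-Lipschitz map $F_C\colon\widetilde G\to\mathbb C$ such that $F_C(\bar x)=-F_C(x)$, and $|F_C|=1$ on the preimage of $C$.
\end{claim}

\begin{proof}
The preimage of $C$ is a closed curve of length $2R$. Parametrize it by arc length as $z(t)$, so that $z(t+R)=\overline{z(t)}$. If $0\leq t-t'\leq R$, then $\varrho(z(t'),z(t))\leq t-t'$ and $\varrho(z(t),z(t'+R))\leq R-(t-t')$. By \eqref{eq-sys}, both are equalities. Define
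\[
f_t(x)=\frac{\varrho(x,z(t+R))-\varrho(x,z(t))}{2},\qquad F_C(x)=\frac{\pi^2}{4R^2}\int_0^{2R}f_t(x)e^{i\pi t/R}\,dt.
\]
Each $f_t$ is $1$-Lipschitz and satisfies $f_t(\bar x)=-f_t(x)$. Since $\int_0^{2R}|\cos(\pi t/R-\alpha)|\,dt=4R/\pi$ for every $\alpha$, the map $F_C$ is $(\pi/R)$-Lipschitz. Finally, $f_t(z(t'))=R/2-|t-t'|$ for $|t-t'|\leq R$, and
\[
\int_{-R}^{R}\left(\frac R2-|t|\right)e^{i\pi t/R}\,dt=\frac{4R^2}{\pi^2}.
\]
Hence $F_C(z(t'))=e^{i\pi t'/R}$.
\end{proof}

Let $F(x)=(\sqrt{W(C)}\,F_C(x))_C$, regarded as a vector in a real Euclidean space. This map is $(\pi/R)$-Lipschitz and $F(\bar x)=-F(x)$. Suppose that $C$ has a vertex within distance $2$ of $u$ in $G$. Since $\lambda\leq2$, every point of a half-edge at $u$ is at $\varrho$-distance at most $5$ from the preimage of $C$. At such a point $|F_C|\geq1-5\pi/R\geq1-16/h$. Therefore
\begin{equation}\label{eq-norm}
|F(x)|\geq(1-16/h)\sqrt{q(u)}\quad\text{on all half-edges at }u.
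\end{equation}
In particular $F$ vanishes at no vertex. Indeed, if $F(u^+)=0$, then \eqref{eq-norm} forces $\lambda=0$ at $u$ and at all its neighbors, so $F$ also vanishes at those neighbors. By connectivity $\lambda$ would be identically zero, contrary to Claim \ref{claim-R}.

Take a standard Gaussian vector $\xi$ and color $u$ by the sign of $\langle F(u^+),\xi\rangle$. An edge $uv$ is monochromatic with probability $\vartheta/\pi$, where $\vartheta$ is the angle between $F(u^+)$ and $F(v^-)$. The direction of $F$ is constant on a half-edge of length zero. If $\lambda(u)>0$, then by \eqref{eq-norm} and Claim \ref{claim-R} it turns through an angle of at most
\[
\frac{\pi}{R}\cdot\frac{\lambda(u)}{2}\cdot\frac{1}{(1-16/h)\sqrt{q(u)}}\leq\frac{\pi\lambda(u)}{2(h-16)\sqrt{q(u)}}
\]
along a half-edge at $u$. For such $u$ we have $\deg(u)/(2\sqrt{q(u)})=w(2-\lambda(u))$. Consequently
\[
\gamma_2(G)\leq\frac{w}{h-16}\sum_{u\in U}\lambda(u)(2-\lambda(u))\leq\frac{w|L|}{h-16}\leq\frac{|L|^2}{(h-16)^2}.\qedhere
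\]
\end{proof}

\section{Two structure lemmas}

In this section and the next, $0<\eps<1/10$ is fixed, $\eta=\eps^2/40$, and $k$ is sufficiently large in terms of $\eps$. The notation $o(\cdot)$ refers to $k\to\infty$, and the constants in $O(\cdot)$ are absolute. An edge of a graph $G$ is \emph{short} if it lies on an odd cycle of $G$ of length at most $(2-\eps)k$.

\begin{lem}\label{lem-short}
Let $G$ be $C_{2k+1}$-free and let $L\subseteq V(G)$.
\begin{itemize}
\item[(i)] If $|L|\leq k^4$, then $L$ spans at most $(1+\eps)k|L|$ short edges.
\item[(ii)] If $|L|>k^4$, then $L$ spans at most $3|L|^2/k^3$ short edges.
\end{itemize}
\end{lem}

\begin{proof}
Part (ii) follows by applying (i) to a uniformly random subset of $L$ of size $k^4$. Suppose that (i) fails, and let $H_0$ be the graph formed by the short edges in $L$. Put $\beta=1/\log^2k$ and choose a subgraph $H$ of $H_0$ that maximizes $e(H)^{1-\beta}/|H|$. Since $e(H_0)^\beta\leq k^{8\beta}=1+o(1)$, we have
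\begin{equation}\label{eq-dense}
e(H)\geq(1+\eps/2)k|H|.
\end{equation}
Comparing $H$ with $H-v$ gives $1-\deg_H(v)/e(H)\leq1-1/|H|$. Hence $\delta(H)\geq k$.

Consider a partition of $V(H)$ whose parts span $a\leq b$ edges, with $c$ edges between them. Maximality gives $a^{1-\beta}+b^{1-\beta}\leq(a+b+c)^{1-\beta}$. If $a>0$, the right side is at most $b^{1-\beta}+(1-\beta)a^{-\beta}(a+c)$ by concavity. So in every case $c\geq\beta a$, and thus $c\geq(\beta/3)(2a+c)$. Let $\tau=\lceil\log^6k\rceil$ and $m=2\tau$. We have $\pi(v)\geq k^{-7}$ for every $v$, so Theorem \ref{thm-sj} shows that the lazy walk on $H$ satisfies
\begin{equation}\label{eq-mix}
\pi(y)/2\leq P^t(x,y)\leq3\pi(y)/2\quad\text{for all }x,y\text{ and }t\geq\tau.
\end{equation}

\begin{claim}\label{claim-connect}
Put $p=\eps/20$. Let $x,y\in V(H)$ be distinct and let $X\subseteq V(H)$ with $|X|\leq\sqrt k$. Let $S$ contain each vertex of $H$ independently with probability $p$. With probability $1-o(1)$, uniformly in $x,y,X$, there is an $x$--$y$ path in $H$ of length at most $m$ whose interior lies in $S\setminus X$.
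\end{claim}

\begin{proof}
Let $\omega$ be the lazy walk of $m$ steps from $x$, conditioned to end at $y$. Let $I$ be the set of vertices other than $x,y$ that it visits. Whatever its past, the unconditioned walk moves into a given new vertex at a given step with probability at most $1/k$.

By \eqref{eq-mix}, conditioning multiplies the probability of any event that depends on the first $\tau$ steps by at most $3$. By reversibility, the same is true for the last $\tau$ steps read backwards from $y$. Thus $\Pr(v\in I)\leq3m/k$ for each vertex $v$. Since $P^m(x,y)\geq k^{-8}$, any given $j$ vertices all lie in $I$ with probability at most $k^8(m/k)^j$.

Let $I'$ be an independent copy of $I$ and put $J=|I\cap I'|$. Then $\Pr(J\geq1)\leq3m^2/k$ and $\Pr(J\geq j)\leq k^8(m^2/k)^j$. Hence
\[
\E p^{-J}\leq1+\frac{3m^2}{p^9k}+\sum_{j\geq10}k^8\left(\frac{m^2}{pk}\right)^j=1+o(1).
\]
Define the function $Z=\E_\omega\big[p^{-|I|}\mathbf 1(I\subseteq S\setminus X)\big]$ of $S$. Then $\E Z=\Pr(I\cap X=\emptyset)\geq1-3m/\sqrt k$ and $\E Z^2\leq\E p^{-J}$. So $\Pr(Z>0)\geq(\E Z)^2/\E Z^2=1-o(1)$. If $Z>0$, then some walk has $I\subseteq S\setminus X$, and this walk contains the required path.
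\end{proof}

In particular, any two vertices of $H$ are joined by a path of length at most $m$ whose interior avoids any prescribed $\sqrt k$ vertices. We use this to build a family of paths of adjustable length. Its first piece has ends $a,b_0\in V(H)$ and controls the parity.

\medskip
\noindent{\bf Case 1.} $H$ is not bipartite.

As $H$ has diameter at most $m$, it has an odd cycle of length at most $2m+1$. Take this cycle as the first piece, with $a,b_0$ splitting it into two arcs whose lengths differ by $1$.

\medskip
\noindent{\bf Case 2.} $H$ is bipartite.

Take an odd cycle of $G$ of length at most $(2-\eps)k$ through an edge of $H$. The vertices of $H$ cut it into paths, each with two distinct ends in $H$ and no interior vertex in $H$. Since the cycle is odd, one of these paths has parity different from that of the paths in $H$ between its ends. Take it as the first piece, with ends $a,b_0$.

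\medskip
Now do the following for $i=1,\dots,m$. Deleting the vertices used so far from $H$ leaves a graph of minimum degree at least $k/2$. This graph has a bipartite subgraph of minimum degree at least $3$, and hence an even cycle of length at most $m$ by Fact \ref{fact-girth}. Choose $a_i,b_i$ on this cycle that split it into two arcs whose lengths differ by $2$. Join $b_{i-1}$ to $a_i$ in $H$ by a path of length at most $m$ whose interior avoids all used vertices. The set $X$ of used vertices of $H$ never has more than $3m^2\leq\sqrt k$ elements, so every step is possible.

For some $\ell\leq(2-\eps)k+3m^2$, the resulting subgraph of $G$ contains $a$--$b_m$ paths of lengths $\ell,\ell+2,\dots,\ell+2m$. In Case 1 it also contains such paths of all lengths in between.

Independently put each vertex of $H$ into $S_1$ with probability $p$, into $S_2$ with probability $p$, and into neither otherwise. Call $x\in V(H)\setminus(X\cup S_1\cup S_2)$ \emph{good} if $H$ has an $a$--$x$ path with interior in $S_1\setminus X$ and a $b_m$--$x$ path with interior in $S_2\setminus X$, both of length at most $m$. By Claim \ref{claim-connect} and \eqref{eq-dense}, the expected number of edges of $H$ with two good ends is at least
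\[
(1-4p-o(1))\big(e(H)-\sqrt k\,|H|\big)>k|H|.
\]
Fix an outcome with more than $k|H|$ such edges. The number $2k+1-\ell-2m$ lies between $1$ and $2k$. By Theorem \ref{thm-eg}, $H$ has a path of this length consisting of good vertices. Join one end to $a$ through $S_1$ and the other to $b_m$ through $S_2$. Together with the $a$--$b_m$ path of length $\ell$, this gives a cycle of length $2k+1-j$ with $0\leq j\leq2m$. In Case 2 this cycle is odd, so $j$ is even. In both cases we may switch to an $a$--$b_m$ path of length $\ell+j$. This yields a $C_{2k+1}$, a contradiction.
\end{proof}

\begin{lem}\label{lem-core}
Let $k\leq s\leq n$, and suppose that $s=n$ or $n\geq100k/\eta^3$. Let $G$ be an $n$-vertex $C_{2k+1}$-free graph with $e(G)\geq(n-s)^2/4$. Then $V(G)$ has a partition into sets $L$ and $T$, with $T$ possibly empty, such that (i), (ii) and (iii) hold.
\begin{itemize}
\item[(i)] $|L|\leq(1+\eps)s$.
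\item[(ii)] Each vertex of $T$ is joined to at least $\eta n/2$ vertices of $T$ by edges that are not short.
\item[(iii)] At most $600s/\eta$ short edges meet $T$.
\end{itemize}
\end{lem}

\begin{proof}
If $(1+\eps)s\geq n$, take $T=\emptyset$. Otherwise $n\geq100k/\eta^3$ and $n-s\geq\eps n/2$. Repeatedly delete vertices of degree less than $\eta n$, and let $T$ be the set that remains.

Suppose that (i) fails, and stop after $j=\lceil(1+\eps/2)s\rceil$ deletions. Then $j\leq2s$ and $n-j\geq4k$. Theorem \ref{thm-turan} gives $(n-s)^2/4\leq(n-j)^2/4+\eta nj$. Thus
\[
\frac{\eps^2sn}{4}\leq(j-s)(2n-s-j)\leq4\eta nj\leq\frac{\eps^2sn}{5},
\]
which is impossible. So (i) holds.

Call two distinct vertices of $T$ \emph{close} if they have at least $\eta^2n/5$ common neighbors in $T$. Among any $\lceil2/\eta\rceil\leq3/\eta$ vertices of $T$, some two are close. Otherwise their neighborhoods would cover at least $2n-\frac{9}{2\eta^2}\cdot\frac{\eta^2n}{5}>n$ vertices.

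\begin{claim}\label{claim-close}
If $v,v'$ are close and both are adjacent to a vertex $u$, then $uv$ is not short.
\end{claim}

\begin{proof}
Suppose that an odd cycle $C$ of length at most $2k-1$ passes through $uv$. Then there is an odd $v$--$v'$ path $Q$ of length at most $2k-1$. Indeed, take an arc of $C$ if $v'\in V(C)$, and replace $uv$ by $uv'$ otherwise.

Let $Z$ be the set of common neighbors of $v,v'$ in $T\setminus V(Q)$. Then $|Z|\geq\eta^2n/6$, so at least $|Z|(\eta n-2k)/2\geq\eta^3n^2/15$ edges of $G-V(Q)$ meet $Z$. A random subset $Z_1$ of $Z$ separates the ends of each such edge with probability $1/2$. Hence $G-V(Q)$ has a bipartite subgraph with one class inside $Z$ and with minimum degree at least $\eta^3n/30>2k$. In it we greedily find a path of even length $2k-1-e(Q)$ with both ends in $Z$. Joining its ends to $v$ and $v'$ closes $Q$ into a $C_{2k+1}$, a contradiction.
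\end{proof}

It follows that every vertex of $G$ sends at most $3/\eta$ short edges to $T$. This proves (ii), and it proves (iii) when $s\geq n/200$.

Now let $s<n/200$. Let $T'\subseteq T$ be the set that remains after repeatedly deleting vertices of degree less than $2n/5$ from $G$. After $j\leq n/5$ deletions, Theorem \ref{thm-turan} gives $(n-s)^2/4\leq(n-j)^2/4+2nj/5$. This implies $nj/20\leq ns/2$, that is, $j\leq10s$. Since $10s<n/20$, we conclude that $|V(G)\setminus T'|\leq10s$.

The graph $G[T']$ has minimum degree at least $2n/5$, so it has a cycle longer than $2k$. By Theorem \ref{thm-bfg} it is bipartite. Each class has at most $3n/5$ vertices. Hence two vertices in the same class have at least $n/5$ common neighbors in $T'$ and are close. By Claim \ref{claim-close}, no edge of $G[T']$ is short. Every short edge meeting $T$ therefore joins a vertex outside $T'$ to a vertex of $T$. There are at most $30s/\eta$ such edges.
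\end{proof}

\section{The Proof of Theorem \ref{thm-main1}}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
It suffices to prove the bounds with factors $1\pm O(\eps)$. Take $K=100/\eta^3$. By Fact \ref{fact-phi}, $\Phi_k(s)\geq ks/4$, so errors of size $O(\eps ks)$ are harmless.

For the lower bound put $s'=\lfloor s\rfloor-4$, so that $e(T_2(n-s'))\geq(n-s)^2/4$. Add to $T_2(n-s')$ as many disjoint copies of $K_{2k}$ as fit into $s'$ new vertices, and one clique on the remainder. This graph lies in $\hg(n,k)$ and has $\gamma_2\geq\varphi_k(s')-s'/2=(1-o(1))\varphi_k(s)$.

If $\Phi_k(s)>\varphi_k(s)$, then $s>k^3$. Put $x=\lfloor s'/(2k+3)\rfloor$. Blow up $C_{2k+3}$ using $2k+1$ consecutive classes of size $x$, and divide the other vertices evenly between the last two classes. This graph has at least $(n-s)^2/4$ edges and contains the blow-up with all classes of size $x$. The latter has $x^{2k+3}$ cycles of length $2k+3$, and each edge lies on $x^{2k+1}$ of them. So $\gamma_2\geq x^2=(1-o(1))s^2/(4k^2)$.

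For the upper bound let $G$ be an $n$-vertex $C_{2k+1}$-free graph with $e(G)\geq(n-s)^2/4$. Take $L$ and $T$ from Lemma \ref{lem-core}. Choose a maximal set of vertices of $T$ whose neighborhoods along non-short edges inside $T$ are pairwise disjoint. By Lemma \ref{lem-core} (ii), it has at most $2/\eta$ members. Every vertex of $T$ is within distance $2$ of one of them along non-short edges. We call them the \emph{centers} of $T$. Below, short edges always refer to the original graph $G$.

Suppose first that $|L|>k^4$. By Lemmas \ref{lem-short} (ii) and \ref{lem-core} (iii), there are $o(s^2/k^2)$ short edges. Delete them all. Lemma \ref{lem-girth}, with $g=\lfloor(2-\eps)k\rfloor$ and $b\leq2/\eta$, gives $\gamma_2(G)\leq(1+O(\eps))s^2/(4k^2)$, as required.

From now on $|L|\leq k^4$. Put $r=\lfloor k^{3/4}\rfloor$ and $\rho=\lceil\sqrt k\rceil$. For an edge $e$, let $\ell(e)\leq\infty$ be the length of a shortest odd cycle of $G$ through $e$. By Lemma \ref{lem-short} (i), $L$ spans at most $4ks$ short edges. By averaging over disjoint intervals, there is an integer $g$ with $(2-2\eps)k\leq g\leq(2-\eps)k-r$ such that only $o(ks)$ edges $e$ inside $L$ have $g<\ell(e)\leq g+r$. Delete these edges and the $o(ks)$ short edges that meet $T$. The remaining edges form two graphs: a graph $A$ on $V(G)$, whose edges have $\ell(e)>g+r$, and a graph $B$ on $L$, whose edges have $\ell(e)\leq g$. Note that $A$ contains all non-short edges and has no odd cycle shorter than $g$.

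\begin{claim}\label{claim-mixed}
No cycle of length at most $r$ contains both an edge of $A$ and an edge of $B$.
\end{claim}

\begin{proof}
Suppose that such a cycle $Q$ contains $f\in E(A)$ and $e\in E(B)$. Let $C$ be an odd cycle of $G$ through $e$ of length at most $g$. Then $f\notin E(C)$, and $Q$ meets $C$ in at least two vertices. So $f$ lies on a subpath of $Q$ with distinct ends on $C$ and no interior vertex on $C$. One of the two arcs of $C$ completes this subpath to an odd cycle. Hence $\ell(f)\leq g+r$, a contradiction.
\end{proof}

We next cut $B$ into parts of small radius. Choose a vertex and grow a ball around it in $B$, stopping as soon as the number of edges leaving the ball is at most $\eps$ times the number of edges inside. Remove the ball and repeat in the remaining graph. Until we stop, the number of inner edges grows by a factor of at least $1+\eps$ at each step. So every ball has radius at most $1+8\log k/\log(1+\eps)\leq\rho$. Delete the edges of $B$ between different balls and those inside balls with fewer than $\eps k$ vertices. This removes $O(\eps ks)$ edges. Call the other balls \emph{pieces}, and let $B'$ be their disjoint union. There are at most $|L|/(\eps k)$ pieces.

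Let $M$ be the union of the vertex sets of those components of $A$ that have at least $\rho$ vertices. Then $T\subseteq M$. The other components of $A$ have fewer than $g$ vertices, so they are bipartite. Lemma \ref{lem-girth} gives
\begin{equation}\label{eq-AM}
\gamma_2(A[M])\leq(1+O(\eps))\frac{|M\setminus T|^2}{4k^2}.
\end{equation}
Put $X=M\cap V(B')$.

\begin{claim}\label{claim-X}
$|X|=o(s)$.
\end{claim}

\begin{proof}
Take a maximal family of disjoint $\rho$-subsets of $L$ that induce connected subgraphs of $A$. Mark one vertex in each of them, and mark the centers of $T$. Every vertex of $M$ lies in a set of $\rho$ vertices that is connected in $A$, and this set meets $T$ or a member of the family. So every vertex of $M$ is within distance $2\rho$ in $A$ of a marked vertex. Breadth-first search from the marked vertices partitions $M$ into at most $|L|/\rho+2/\eta$ trees in $A$ of radius at most $2\rho$. Call them \emph{cells}.

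Form a bipartite multigraph on the pieces and the cells. For each $x\in X$ it has one edge, which joins the piece and the cell containing $x$. Its order $N$ satisfies
\[
N\leq\frac{|L|}{\eps k}+\frac{|L|}{\rho}+\frac2\eta=o(s),
\]
and $N\leq k^4$. If $|X|\geq2N$, then by Fact \ref{fact-girth} it has a cycle of length $O(\log k)$. Consecutive edges of this cycle correspond to distinct vertices of $X$ in a common piece or cell. Join each such pair by a path of length at most $4\rho$ in that piece or cell. We obtain a closed trail of length $O(\rho\log k)\leq r$. Its edges in $A$ form a forest, since the cells are disjoint, and likewise its edges in $B$ form a forest. The trail therefore contains a cycle that contradicts Claim \ref{claim-mixed}. Thus $|X|<2N$.
\end{proof}

We distinguish two cases.

\medskip
\noindent{\bf Case 1.} $s\geq k/\eps$.

Color $A[M]$ optimally. Color each other component of $A$ properly, choosing between its two colorings independently at random. Consider an edge of $B'$ with an end outside $M$. By Claim \ref{claim-mixed}, its ends lie in different components of $A$, so it is monochromatic with probability $1/2$.

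All edges of $B'$ are short, and $V(B')\subseteq(V(G)\setminus M)\cup X$. By Lemma \ref{lem-short} (i), at most $2k|X|$ edges of $B'$ have both ends in $M$, and $e(B')\leq(1+\eps)k(|V(G)\setminus M|+|X|)$. Put $s_1=|V(G)\setminus M|$ and $s_2=|M\setminus T|$, so that $s_1+s_2=|L|\leq(1+\eps)s$. By \eqref{eq-AM} and Claim \ref{claim-X},
\begin{align*}
\gamma_2(G)&\leq(1+O(\eps))\left(\frac{ks_1}{2}+\frac{s_2^2}{4k^2}\right)+O(\eps ks)\\
&\leq(1+O(\eps))\max\left\{\frac{ks}{2},\ \frac{s^2}{4k^2}\right\}.
\end{align*}
Finally, $ks/2\leq\varphi_k(s)+k^2/4\leq\varphi_k(s)+\eps ks$ in this case.

\medskip
\noindent{\bf Case 2.} $s<k/\eps$.

Delete also the edges of $B'$ that meet $X$. There are at most $|X||L|=o(ks)$ of them. What remains is contained in the disjoint union of $A[M]$ and $G-M$. By \eqref{eq-AM}, $\gamma_2(A[M])=o(ks)$. Since $G-M$ has at most $(1+\eps)s$ vertices, Lemma \ref{lem-small} and Fact \ref{fact-phi} give $\gamma_2(G-M)\leq\varphi_k(s)+O(\eps ks)$.

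\medskip
In both cases $\gamma_2(G)\leq(1+O(\eps))\Phi_k(s)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\eps$ is small. Write $\ell=2k+1$. Since $\gamma\leq n^2/4$, we have $k\leq n$. If $\ell_0$ is large, the bounds on $\ell$ imply that both $kn/2$ and $n^2/(4k^2)$ are at most $(1-\eps/4)\gamma$. Thus $(1+\eps/4)\Phi_k(n)<\gamma$. Theorem \ref{thm-main1}, with $s=n$ and with $\eps/4$ in place of $\eps$, shows that $G$ contains $C_\ell$.
\end{proof}

\section{The Proof of Theorem \ref{thm-main2}}

The idea is that closing a long chain of cliques into a ring saves one vertex.

\begin{proof}[Proof of Theorem \ref{thm-main2}]
Fix $k\geq3$, put $s=(2k-1)^2-1=4k(k-1)$, and let $n$ be large. Delete one edge $ab$ from $T_2(n-s)$. Take distinct vertices $w_0=a,w_1,\dots,w_{2k-1}=b$, where $w_1,\dots,w_{2k-2}$ are new. For each $1\leq i\leq2k-1$, add a copy of $K_{2k}$ on $w_{i-1}$, $w_i$ and $2k-2$ further new vertices. This uses exactly $s$ new vertices. Call the resulting graph $G$.

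A cycle in one of the cliques has length at most $2k$, and a cycle in the bipartite part is even. Any other cycle traverses all $2k-1$ cliques and returns from $b$ to $a$ through the bipartite part, so it has length at least $2k+2$. Thus $G$ is $C_{2k+1}$-free. The cliques are edge-disjoint, so
\[
e(G)>\frac{(n-s)^2}{4},\qquad\gamma_2(G)\geq(2k-1)k(k-1).
\]
Let $G^*\in\hb(n,k)\cup\hg(n,k)$ satisfy $e(G^*)\geq e(G)$. We show that $\gamma_2(G^*)<\gamma_2(G)$.

\medskip
\noindent{\bf Case 1.} $G^*\in\hg(n,k)$.

Let the complete bipartite block have $n-t$ vertices. The other blocks $Q$ satisfy $\sum_Q(|Q|-1)\leq t$, so $e(G^*)\leq(n-t)^2/4+kt$. This bound is convex in $t$, and it is less than $(n-s)^2/4$ at $t=s+1$ and at $t=n$. Hence $t\leq s$. For $q\leq2k$ we have $\gamma_2(K_q)\leq\frac{k(k-1)}{2k-1}(q-1)$. Therefore
\[
\gamma_2(G^*)\leq\frac{k(k-1)}{2k-1}\,s<(2k-1)k(k-1).
\]

\noindent{\bf Case 2.} $G^*\in\hb(n,k)$.

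Let $x_i$ be the class sizes, with indices modulo $2k+3$. Label them so that $x_1+x_2+x_3+x_4=n-t$ is the largest sum of four consecutive sizes. For every edge $uv$, the number $\deg(u)+\deg(v)$ is such a sum. Its average over the edges is at least $4e(G^*)/n>n-2s$, so $t<2s$. By maximality, $x_0\leq x_4$ and $x_5\leq x_1$. Hence
\begin{align*}
\sum_{i=0}^{4}x_ix_{i+1}&=(x_1+x_3)(x_2+x_4)+x_0x_5-(x_4-x_0)(x_1-x_5)\\
&\leq\frac{(n-t)^2}{4}+t^2.
\end{align*}
There are at most $t^2$ further edges. Since $n$ is large, it follows that $t\leq s$.

Rename $x_5,\dots,x_{2k+3}$ as $y_1,\dots,y_{2k-1}$. Let $p$ and $q$ be the sums of the terms with odd and even index, respectively, so that $p+q=t$. Omit a largest term of odd index. The other terms split into $k-1$ consecutive pairs. Put $c=\min_iy_iy_{i+1}$. The Cauchy--Schwarz inequality gives
\[
(k-1)\sqrt c\leq\sqrt{\frac{k-1}{k}\,pq}.
\]
Deleting the edges between two consecutive classes makes $G^*$ bipartite. Since $k\geq3$,
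\[
\gamma_2(G^*)\leq c\leq\frac{s^2}{4k(k-1)}=4k(k-1)<(2k-1)k(k-1).\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have determined $\gamma(n,k,s)$ up to a factor that tends to $1$ as $k\to\infty$. We have not determined its exact value. In particular, the exact conjecture of Kor\'andi, Roberts and Scott \cite{KRS} for fixed $k$ is not settled by our results. The graph in Theorem \ref{thm-main2} does not contradict it, because that graph misses the Tur\'an number by only $O(k^2n)$ edges.

The proof of Theorem \ref{thm-main2} also indicates why an exact answer for $s<2k^3$ may be hard to state. Copies of $K_{2k}$ can be placed on the edges of any $2k$-uniform hypergraph with no Berge cycle of length at most $2k+1$, and every independent cycle of this hypergraph saves a vertex. So the lower-order terms appear to depend on an extremal problem for hypergraphs of large girth. We expect that Conjecture \ref{conj} is correct before such cycles become useful.

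\begin{conj}
There is $c>0$ such that, for every $k\geq2$ and all large $n$, the conclusion of Conjecture \ref{conj} holds for all $n$-vertex $C_{2k+1}$-free graphs with at least $(n-ck^2)^2/4$ edges.
\end{conj}

\end{document}
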